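\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\psym}[2]{\left(\frac{#1}{#2}\right)_{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assertion}{Assertion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Central values of Hecke $L$-functions on cyclotomic fields]
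{Vanishing and nonvanishing of central values of Hecke $L$-functions on cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the nonvanishing theorem of Jeong, Kwon and Park for central values of Hecke $L$-functions on cyclotomic fields is false.
There are infinitely many counterexamples on $\bQ(\zeta_7)$, and the application to hyperelliptic curves over $\bQ(\zeta_{11})$ fails as well.
As a replacement, we prove that its conclusion holds for almost all characters of root number $+1$, under weaker hypotheses and without the Weil representation.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JKP}, Jeong, Kwon and Park used Yang's theta lifting formula \cite{Yan97} to study central values of Hecke $L$-functions.
Let $K=\bQ(\zeta_p)$, let $F$ be its maximal real subfield, and let $\epsilon$ be the quadratic character of $K/F$.
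Our Hecke characters $\chi$ are unitary, so the central value, written $L(1,\chi)$ in \cite{JKP}, is $L(\frac12,\chi)$ here.
Their main theorem \cite[Theorem 1.1]{JKP} is the following assertion. The invariant $\alpha$ is recalled in Section \ref{sec:notation}.

\begin{assertion}
Suppose that a Hecke character $\chi$ of $K$ restricts to $\epsilon$ on $\bA_F^\times$, has root number $+1$, and satisfies four conditions:
\begin{itemize}
\item (Infinite place condition) $\chi_w(z)=|z|/z$ at all infinite places, and $\alpha$ is totally positive.
\item (Splitting condition) Away from $2p$, $\chi$ ramifies only at primes split in $K/F$.
\item ($p$-condition) $\chi$ has conductor exponent $1$ above $p$.
\item (Weil index condition) When the primes above $2$ are inert in $K/F$, the components of $\chi$ at these primes and $\alpha$ satisfy \cite[Condition 4.3]{JKP}.
\end{itemize}
Then $L(\frac12,\chi)\neq0$.
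\end{assertion}

This is the form in which the theorem is argued and applied in \cite{JKP}.
The printed wording also allows two trivial readings, which we prove in Remark \ref{rmk:literal}.
We do not give a simpler proof of the Assertion, because it is false.

\begin{theorem}\label{main:false}
Let $p=7$. Infinitely many Hecke characters $\chi$ satisfy all the hypotheses of the Assertion and have $L(\frac12,\chi)=0$.
\end{theorem}

The examples come from the two kinds of curves treated in \cite{JKP}.

\begin{theorem}\label{main:curves}
The central value vanishes for the Hecke character attached to each of the curves
\begin{enumerate}
\item $y^7=x(d-x)$ with $d=4^7-3^7=14197$,
\item $y^2=x^{11}+A^2$ with $A=(23^{11}-21^{11})/2$.
\end{enumerate}
In (2), $A$ is free of $11$-th powers, $A\equiv1\pmod{4\cdot11^2}$, and every prime factor of $A$ splits completely in $\bQ(\zeta_{11})$.
Hence \cite[Theorem 1.4]{JKP} is false too.
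\end{theorem}

We note that \cite[Theorem 1.2]{JKP}, on infinitely many nonvanishing twists of Fermat quotients, is deduced from the Assertion.
We neither prove nor disprove that statement.

The Assertion becomes true if exceptions of density zero are allowed.
Call $\chi$ \emph{self-dual of type $\Phi$}, for a CM type $\Phi$ of $K$, if $\chi|_{\bA_F^\times}=\epsilon$ and $\chi_w(z)=|z|/z$ at every infinite place, where $K_w$ is identified with $\bC$ through $\Phi$.
The \emph{family} of $\chi$ is the set of self-dual characters with the same components as $\chi$ at all places, finite or infinite, which do not split in $K/F$.
The root number is constant on a family, and the characters in the Assertion form a union of families (Lemma \ref{lem:family}).

\begin{theorem}\label{main:density}
Let $p$ be any odd prime, let $\cX$ be any family of root number $+1$, and let $B>0$.
Among the $\chi\in\cX$ whose conductor has norm at most $X$, the proportion with $L(\frac12,\chi)=0$ is $O_{\cX,B}((\log X)^{-B})$ as $X\to\infty$.
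\end{theorem}

This needs neither the positivity of $\alpha$ nor the other three conditions.
By Theorem \ref{main:false}, exceptions occur even when all of them hold.

The proof follows Rohrlich's method of averaging over Galois conjugates \cite{Roh84}.
The use of characters of large order and varying conductor goes back to Chinta \cite{Chi02}; see Pa\c{s}ol--\c{T}urca\c{s} \cite{PT} for Dirichlet twists of composite conductor.
Over CM fields, the closest result we know is that of Burungale--He--Tian--Ye \cite[Theorem 1.1]{BHTY}.
It gives nonvanishing for all but finitely many twists of root number $+1$ in the anticyclotomic tower at a fixed unramified prime of degree one.
In Theorem \ref{main:density} the ramified primes vary, and we do not use their result.

\section{Notations and the Outline of the Proofs}\label{sec:notation}

Let $g=(p-1)/2$, $\zeta=e^{2\pi i/p}$ and $\delta=\zeta^{-g}-\zeta^{g}$, and let $\sigma_h$ be the automorphism $\zeta\mapsto\zeta^h$ of $K\subset\bC$.
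We write $v$ for places of $F$, $w$ for places of $K$, $\fP$ for the prime of $K$ above $p$, and $N$ for the absolute norm.
Let $\psi$ be the additive character of $\bA_K/K$ with $\psi_w(z)=e^{2\pi i\Tr z}$ at infinite places and $\psi_w(z)=e^{-2\pi i\Tr z}$ at finite places.
Let $W(\chi_w,\psi_w)$ be the local root number \cite[\S3]{Tat79}, and put
\[
s_v(\chi)=\prod_{w\mid v}W(\chi_w,\tfrac12\psi_w)\,\chi_w(\delta).
\]
Since $\chi(\delta)=1$, the global root number is $\prod_v s_v(\chi)$.
When it is $+1$, the class $\alpha\in F^\times/N_{K/F}K^\times$ is defined by $\epsilon_v(\alpha)=s_v(\chi)$ for all $v$.

\begin{lemma}\label{lem:family}
The root number, $\alpha$, and the four conditions depend only on the family of $\chi$.
\end{lemma}
\begin{proof}
At a split place $v$ we have $\chi_v=(\rho,\rho^{-1})$ and $\delta=(t,-t)$. For any nontrivial additive character $\psi'$,
\begin{equation}\label{eqn:split}
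W(\rho,\psi')W(\rho^{-1},\psi')=\rho(-1).
\end{equation}
Hence $s_v(\chi)=\rho(-1)^2=1$. Apart from $\alpha$, the four conditions involve only nonsplit components.
\end{proof}

Besides standard facts on Hecke characters and abelian varieties, we use three results.

\begin{theorem}[{Zhang \cite[Theorem A]{Zha01}}]\label{thm:Zhang}
Let $f$ be a Hilbert newform of parallel weight $2$ and trivial central character over a totally real field $F$ of odd degree, with Hecke field $\bQ_f$.
There is an abelian variety $J_f/F$ whose Euler factors outside the level are those of $\prod_{\tau:\bQ_f\to\bC}L(s,f^\tau)$.
If the central value $L(1,f)$ is nonzero, then $J_f(F)$ is finite.
\end{theorem}

\begin{theorem}[{a consequence of Blasius \cite{Bla86}}]\label{thm:Blasius}
Let $\chi$ be self-dual, and let $\varphi$ be the algebraic Hecke character $\fa\mapsto\chi(\fa)\sqrt{N\fa}$, so that $L(1,\varphi)=L(\frac12,\chi)$.
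If $L(1,\varphi)=0$, then $L(1,\tau\circ\varphi)=0$ for all $\tau\in\operatorname{Aut}(\bC)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5]{FPS01}, \cite[\S III.5.1]{Ten95}}]\label{thm:integers}
Let $\lambda(n)$ be the exponent of $(\bZ/n\bZ)^\times$.\\
(i) For large $X$ and $T\ge(\log\log X)^3$, at most $X\exp(-0.69(T\log T)^{1/3})$ positive integers $n\le X$ have $\lambda(n)\le ne^{-T}$.\\
(ii) For $2\le y\le X$, the number of positive integers $n\le X$ with no prime factor greater than $y$ is $O\big(X\exp(-\frac{\log X}{2\log y})\big)$.
\end{theorem}

Section \ref{sec:local} gives the local invariants of the character attached to $y^2=x^p+A^2$.
In Section \ref{sec:vanishing} we choose $A$ so that the Jacobian has a point of infinite order, and Theorem \ref{thm:Zhang} forces the central value to vanish.
Section \ref{sec:density} is independent of these two.
There we average the approximate functional equation over a Galois orbit, and show that its first term dominates for almost every orbit.

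\begin{remark}\label{rmk:literal}
(i) As printed, the splitting condition of \cite{JKP} applies to all $v\nmid2$.
It then contradicts the $p$-condition, because the prime above $p$ ramifies in $K/F$, and the theorem holds vacuously.

(ii) If $L(1,\chi)$ is read in the unitary normalization, its nonvanishing is classical, by Mertens' argument.
Omit the Euler factors at the conductor of $\chi$. From $3+4\cos\theta+\cos2\theta\ge0$ we get
\[
\zeta_K(s)^3\,|L(s,\chi)|^4\,|L(s,\chi^2)|\ge1\qquad(s>1).
\]
Both $L$-functions are entire in view of their infinity types, so $L(1,\chi)=0$ would make the left side tend to $0$ as $s\to1$.
This is not the value meant in \cite{JKP}: Yang's formula and the applications to analytic rank concern the center.
\end{remark}

\section{Local computations for hyperelliptic curves}\label{sec:local}

The invariants below are known (cf. \cite{GR78,Sto02}). We derive them directly to fix the normalizations.
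For a prime $\fl\ne\fP$ of $K$, let $\psym{\cdot}{\fl}$ be the $p$-th power residue symbol, extended by zero, and put
\[
j(\fl)=-\sum_{t\bmod\fl}\psym{t(1-t)}{\fl}.
\]
By Weil \cite{Wei52} and Stickelberger's theorem, $j$ extends to an algebraic Hecke character unramified outside $\fP$, and
\begin{equation}\label{eqn:Stick}
j(\fa)\overline{j(\fa)}=N\fa,\qquad j(\fa)\cO_K=\prod_{\sigma\in\Phi_0}\sigma\fa,\qquad \Phi_0=\{\sigma_h^{-1}:1\le h\le g\}.
\end{equation}
For an integer $A\neq0$ and $\fl\nmid2pA$, the substitution $y=A(1-2t)$ gives
\begin{equation}\label{eqn:phi}
\varphi_A(\fl):=-\sum_{y\bmod\fl}\psym{A^2-y^2}{\fl}=\psym{2A}{\fl}^2j(\fl).
\end{equation}
The unitary Hecke character $\chi_A(\fa)=\varphi_A(\fa)/\sqrt{N\fa}$ is the one attached to $C_A:y^2=x^p+A^2$.

\begin{lemma}\label{lem:local}
(i) $\chi_A$ is self-dual of type $\Phi_0$ and unramified outside $2pA$.\\
(ii) $\chi_{A,w}(-1)=1$ at every finite place $w\ne\fP$.\\
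(iii) If $A\equiv1\pmod{p^2}$, then $\chi_A$ has conductor exponent $1$ at $\fP$.
\end{lemma}
\begin{proof}
The symbol $\psym{2A}{\cdot}$ is a character of the Kummer extension $K(\sqrt[p]{2A})/K$. It has odd order and is unramified outside $2pA$.
With \eqref{eqn:Stick} and \eqref{eqn:phi}, this gives the type, the ramification, and (ii).
Since $\varphi_A(\bar\fl)=\overline{\varphi_A(\fl)}$, the character $\chi_A$ is trivial on norms from $K$ to $F$.
So its restriction to $\bA_F^\times$ is $1$ or $\epsilon$, and it is $\epsilon$ because $\chi_{A,w}(-1)=-1$ at infinity.

In (iii), the exponent is positive because $\epsilon$ ramifies above $p$.
As $A$ is a $p$-th power in $\bQ_p$, the character $\varphi_A/\varphi_1=\psym{A}{\cdot}^2$ is unramified at $\fP$. So we may take $A=1$.
The sum in \eqref{eqn:phi} then has $N\fl-2$ nonzero terms, each congruent to $1$ modulo $\fP$.
The term $y=0$ is $1$, and the terms $y$ and $-y$ are equal.
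Hence $\varphi_1(\fl)\equiv1\pmod{2\fP}$.
Now let $a\in\cO_K$ with $a\equiv1\pmod{2\fP}$.
By \eqref{eqn:Stick} and Kronecker's theorem, $\varphi_1(a\cO_K)/\prod_{\sigma\in\Phi_0}\sigma a$ is a root of unity $\pm\zeta^k$.
It is congruent to $1$ modulo $2\fP$, so it equals $1$.
Thus the conductor of $\varphi_1$ divides $2\fP$.
\end{proof}

\begin{proposition}\label{prop:root}
Let $p\equiv7\pmod8$ and $A\equiv1\pmod{p^2}$, and suppose that every odd prime factor of $A$ is $1$ modulo $p$.
Then every $v\mid2A$ splits in $K/F$, and $\chi_A$ has root number $+1$.
\end{proposition}
\begin{proof}
We have $K=F(\sqrt{-p})$, and $-p$ is a square in $\bQ_2$. Primes congruent to $1$ modulo $p$ split completely in $K$. This proves the first claim.

We multiply the numbers $W(\chi_{A,w},\psi_w)$, using the formulas of \cite[\S3.2]{Tat79}.
Each infinite place contributes $i$.
Each split $v$ contributes $1$, by \eqref{eqn:split} and Lemma \ref{lem:local} (ii).
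Each inert $v$ contributes $1$, since $\chi_A$ and $\psi$ are unramified there.

At $\fP$, the conductor times the different is $\fP\cdot\fP^{p-2}=(p)$.
The component $\chi_{A,\fP}$ agrees with the local component of $\epsilon$ on $\bQ_p^\times$.
So it is the Legendre symbol on $\bZ_p^\times$, and it is trivial on $p=N_{K/F}\sqrt{-p}$. Therefore
\[
W(\chi_{A,\fP},\psi_\fP)=\frac1{\sqrt p}\sum_{t=1}^{p-1}\left(\frac tp\right)e^{-2\pi i(p-1)t/p}=i.
\]
The product is $i^{g+1}=1$.
\end{proof}

\section{Rational points and vanishing}\label{sec:vanishing}

In this section $p\equiv3\pmod4$, $p\ge7$, and $J_A$ is the Jacobian of $C_A$.

\subsection{A point of infinite order}
The first step passes to a Hilbert modular form, as in Diaconu--Tian \cite{DT05}.

\begin{lemma}\label{lem:rank}
If $J_A(\bQ)$ is infinite, then $L(\frac12,\chi_A)=0$.
\end{lemma}
\begin{proof}
Automorphic induction \cite[\S12]{JL70} gives a Hilbert newform $f$ over $F$ of parallel weight $2$ with $L(s,f)=L(s-\frac12,\chi_A)$.
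Its central character is $\epsilon\cdot\chi_A|_{\bA_F^\times}=1$.
For $v\nmid2pA$, its eigenvalue $a_v$ is $\varphi_A(\fl)+\overline{\varphi_A(\fl)}$ if $v$ splits as $\fl\bar\fl$, and $0$ if $v$ is inert.
In particular $\bQ_f\subset F$.

The smooth projective curve $C_A$ has $Nv+1-\Tr_{F/\bQ}a_v$ points over $\cO_F/v$.
For split $v$ this follows from \eqref{eqn:phi}, because $x^p=c$ has $1+\Tr_{K/\bQ}\psym{-c}{\fl}$ solutions.
For inert $v$ we have $Nv\equiv-1\pmod p$, so $x\mapsto x^p$ is bijective and there are $Nv+1$ points.

Hence $J_A$ and $J_f^{[F:\bQ_f]}$ have the same Frobenius traces at almost all $v$.
By Faltings \cite{Fal83}, they are isogenous over $F$.
So $J_f(F)$ is infinite, and Theorem \ref{thm:Zhang} applies since $[F:\bQ]=g$ is odd.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $b$ be a positive multiple of $p$, and let
\[
A=A(b):=\frac{(b+1)^p-(b-1)^p}{2}=1+\binom p2b^2+\binom p4b^4+\cdots+pb^{p-1}.
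\]
Then $A\equiv1\pmod{b^2}$, every odd prime factor of $A$ is $1$ modulo $p$, and $L(\frac12,\chi_A)=0$.
\end{proposition}
\begin{proof}
The congruence is clear.
If an odd prime $\ell$ divides $A$, it divides neither $b+1$ nor $b-1$, since otherwise it would divide both.
Then $(b+1)/(b-1)$ has order $p$ modulo $\ell$, so $\ell\equiv1\pmod p$.

Put $y_0=\frac12((b+1)^p+(b-1)^p)$. Then $y_0^2-A^2=(b^2-1)^p$, so
\[
P=(b^2-1,\,y_0)\in C_A(\bQ).
\]
Since $b\ge7$, some odd prime $q$ divides $b^2-1$.
By the above $q\nmid 2pA$, so $C_A$ has good reduction at $q$.
Modulo $q$, the point $P$ coincides with one of the two rational points $(0,\pm A)$, say $P_0$.
The class $[P-P_0]\in J_A(\bQ)$ is nonzero because the genus is positive, and it reduces to zero.
Reduction at an odd prime of good reduction is injective on rational torsion \cite[Appendix]{Kat81}.
So this class has infinite order, and Lemma \ref{lem:rank} applies.
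\end{proof}

\subsection{Proofs of Theorems \ref{main:false} and \ref{main:curves}}

\begin{proof}[Proof of Theorem \ref{main:false}]
Let $p=7$, and let $A=A(b)$ be as in Proposition \ref{prop:vanish}.
By Lemma \ref{lem:local} and Proposition \ref{prop:root}, $\chi_A$ is self-dual of root number $+1$ and satisfies the splitting condition and the $p$-condition.
The Weil index condition is empty, since the prime above $2$ splits in $K/F$.
All this remains true for $\chi=\chi_A\circ\sigma_h$, which has the same $L$-function, and hence $L(\frac12,\chi)=0$.

It remains to choose $h$ so that $\alpha$ is totally positive.
We have $\Phi_0=\{\sigma_1,\sigma_4,\sigma_5\}$, so $\chi_A\circ\sigma_3$ has type $\Phi_0\sigma_3=\{\sigma_1,\sigma_3,\sigma_5\}$, and $\chi_A\circ\sigma_4$ has the conjugate type.
For $k=1,3,5$, the number $\sigma_k\delta=2i\sin(8\pi k/7)$ has negative imaginary part.
So at all three infinite places, $\chi_w(\delta)=i$ if $h=3$ and $\chi_w(\delta)=-i$ if $h=4$.
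As $W(\chi_w,\frac12\psi_w)=i$, the choice $h=4$ gives $s_v(\chi)=1$ at every real $v$, as required.
With the opposite convention $W(\chi_w,\frac12\psi_w)=i^{-1}$, used in \cite{JKP}, take $h=3$.

Finally, let $\ell\equiv1\pmod7$ be a prime.
The sextic polynomial $A(b)$ has six distinct roots $(z+1)/(z-1)$ modulo $\ell$, where $z$ has order $7$.
So $\ell$ divides $A(b)$ exactly once for some positive multiple $b$ of $7$, and then $\chi$ ramifies above $\ell$ by \eqref{eqn:phi}.
Thus we obtain infinitely many characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:curves}]
For (1), take $p=b=7$ in Proposition \ref{prop:vanish}.
Then $2A=2^7d$, so $\varphi_A=\psym{d}{\cdot}^2j$, which is the character of $y^7=x(d-x)$.
For (2), take $p=11$ and $b=22$.
Then $A\equiv1\pmod{22^2}$, and all prime factors of $A$ are $1$ modulo $11$, hence at least $23$.
Since $A<23^{11}$, it is free of $11$-th powers.
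\end{proof}

\begin{remark}
The argument of \cite{JKP} breaks down in its Proposition 3.3.
At a split place with $\chi_v=(\rho,\rho^{-1})$, the character is dropped from the local integral $I_v$ on the ground that $\chi_v$ is trivial on $\cO_{F_v}^\times$.
This triviality concerns the diagonal elements $(t,t)$.
But $I_v$ is an integral over the norm one elements $(t,t^{-1})$, whose action in the Weil representation involves the ramified character $\rho(t)$.
So the positivity of the terms of the theta series does not follow.
\end{remark}

\section{Galois averages and nonvanishing}\label{sec:density}

Now $p$ is any odd prime. Fix a family $\cX$ of root number $+1$ and $\chi_0\in\cX$. Implied constants may depend on $\chi_0$.
Call an ideal $\fc$ of $\cO_F$ \emph{split} if all its prime factors split in $K$, and an ideal $\fa$ of $\cO_K$ \emph{primitive} if it is prime to $\bar\fa$.
Each $\chi\in\cX$ has conductor $\ff_0\,\fc(\chi)\cO_K$, where $\ff_0$ is fixed and supported on nonsplit primes, $\fP\mid\ff_0$, and $\fc(\chi)$ is split.
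So we may order $\cX$ by $N\fc(\chi)$.

\subsection{Ring class groups and roots of unity}
For split $\fc$, let $G_\fc$ be the ray class group of $K$ modulo $\fc$, divided by the classes of the ideals $\fb$ with $\fb=\bar\fb$.
Its characters are the Hecke characters of conductor dividing $\fc$ which are trivial on $\bA_F^\times$ and at all nonsplit places.
Hence
\[
\cX_\fc=\{\chi\in\cX:\fc(\chi)\mid\fc\}
\]
is empty or a coset of the character group of $G_\fc$.
If a fractional ideal $\fb$ is trivial in $G_\fc$, then
\begin{equation}\label{eqn:u}
\fb/\bar\fb=u\cO_K\quad\text{for some }u\in K^\times\text{ with } u\bar u=1,\quad u\equiv1\pmod\fc.
\end{equation}
All conjugates of $u$ have absolute value $1$.
By Kronecker's theorem, an ideal has at most $2p$ generators with $u\bar u=1$, and they differ by roots of unity.

\begin{lemma}\label{lem:group}
Let $\fc$ be split of norm $n$, and let $\rad n$ be the product of the primes dividing $n$.\\
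(i) $|G_\fc|\asymp|(\cO_F/\fc)^\times|$, and $G_\fc$ has a cyclic subgroup of order $\gg\lambda(\rad n)$.\\
(ii) Each class of $G_\fc$ contains $O(1+Y/n)$ primitive ideals of norm at most $Y$.
\end{lemma}
\begin{proof}
(i) Write $\fc\cO_K=\mathfrak C\bar{\mathfrak C}$ with coprime factors.
Send $t\in(\cO_F/\fc)^\times$ to the class of $z\cO_K$, where $z\equiv t\pmod{\mathfrak C}$ and $z\equiv1\pmod{\bar{\mathfrak C}}$.
The image contains all principal classes, so its index is at most the class number of $K$.
If $t$ is in the kernel, then by \eqref{eqn:u} it is congruent to a root of unity modulo $\mathfrak C$. So the kernel has order at most $2p$.
Finally, $(\cO_F/\fc)^\times$ contains $(\bZ/(\fc\cap\bZ))^\times$, which surjects onto $(\bZ/\rad n)^\times$.

(ii) Let $\fa_1,\fa_2,\dots$ be these ideals, and let $u_i$ be given by \eqref{eqn:u} for $\fa_i/\fa_1$.
A primitive ideal $\fa$ is determined by $\fa/\bar\fa$, so the $u_i$ are distinct.
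For $i\ne k$, the ideal $(u_i/u_k-1)\bar\fa_i\fa_k$ is nonzero, integral and divisible by $\fc\cO_K$. Taking norms,
\[
n^2\le4^{g-1}|u_i-u_k|^2\,Y^2.
\]
So the $u_i$ are points of the unit circle at mutual distance $\gg n/Y$.
\end{proof}

The values of $\chi_0|\cdot|^{-1/2}$ on finite ideles lie in a number field $M$.
Choose $m$ with $M\cap\bQ^{\mathrm{ab}}\subset\bQ(\zeta_m)$, and give $H=\{k\in\widehat\bZ^\times:k\equiv1\bmod m\}$ its Haar probability measure.
Each $\chi\in\cX$ is $\chi_0\nu$ with $\nu$ of finite order, and we put $\chi_k=\chi_0\nu^k\in\cX$ for $k\in H$.
Some automorphism of $\bC$ fixes $M$ and raises all roots of unity to the $k$-th power.
Therefore $\fc(\chi_k)=\fc(\chi)$, and Theorem \ref{thm:Blasius} gives
\begin{equation}\label{eqn:orbit}
L(\tfrac12,\chi)=0\quad\Longrightarrow\quad L(\tfrac12,\chi_k)=0\ \text{ for all }k\in H.
\end{equation}
Put $\chi_{\av}(\fa)=\int_H\chi_k(\fa)\,dk$.

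\begin{lemma}\label{lem:average}
If a primitive ideal $\fa$ prime to $\fc$ has order $r$ in $G_\fc$, then
\[
\sum_{\chi\in\cX_\fc}|\chi_{\av}(\fa)|\ll|G_\fc|\,r^{-5/6}.
\]
\end{lemma}
\begin{proof}
For a root of unity $z$, put $\av(z)=\int_Hz^k\,dk$.
Let $a$ be an idele representing $\fa$, equal to $1$ at the places not dividing $\fa$. Then $|\chi_{\av}(\fa)|=|\av(\nu(a))|$.
As $\chi$ runs over a nonempty $\cX_\fc$, the value $\nu(a)$ runs $|G_\fc|/r$ times over a coset $S$ of the group of $r$-th roots of unity.

Both $H$ and $S$ are products over primes $\ell$, so $\sum_{z\in S}|\av(z)|$ factors into $\ell$-primary parts. We bound each factor.
\begin{itemize}
\item If $\ell\nmid r$, it has one term, so it is at most $1$.
\item If $\ell^e\,\|\,m$ with $e\ge1$, then $\av(z)=0$ unless $z^{\ell^e}=1$, so it is at most $\ell^e$.
\item If $\ell\nmid m$, then $\av(z)$ is $1$, $-1/(\ell-1)$ or $0$ according as $z$ has order $1$, $\ell$ or higher, so it is at most $2$.
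\end{itemize}
Hence $\sum_{z\in S}|\av(z)|\le m\prod_{\ell\mid r}2\ll r^{1/6}$.
\end{proof}

\subsection{Good conductors and the proof of Theorem \ref{main:density}}
Let $X$ be large, and put
\[
Z=\exp\big((\log X)^{15/16}\big),\qquad R=Z^{72}.
\]
A positive integer $k\le X^2$ has $O(\log X)$ prime factors, so
\begin{equation}\label{eqn:Euler}
\sum_{r\mid k}r^{-1/12}\le\prod_{\ell\mid k}(1-\ell^{-1/12})^{-1}\le\exp\big(O((\log X)^{11/12})\big)=Z^{o(1)}.
\end{equation}
Let $\fc$ be split of norm $n\le X$, and write $r(\fa)$ for the order of $\fa$ in $G_\fc$. We call $\fc$ \emph{good} if
\begin{itemize}
\item[(a)] $\lambda(\rad n)\ge X/Z^3$, and
\item[(b)] $r(\fa)N\fa>R$ for every primitive $\fa\ne\cO_K$ prime to $\fc$.
\end{itemize}

\begin{lemma}\label{lem:good}
For every $B>0$, all but $O_B(X(\log X)^{-B})$ split ideals of norm at most $X$ are good.
\end{lemma}
\begin{proof}
At most $d_g(n)$ ideals of $\cO_F$ have norm $n$, where $d_g$ is the $g$-fold divisor function, and $\sum_{n\le X}d_g(n)^2\ll X(\log X)^{g^2-1}$.
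By Cauchy--Schwarz, it suffices to prove the bound, for every $B$, for the number of norms $n$ of ideals which are not good.

Suppose that (a) fails. Since $\lambda(n)\le\lambda(\rad n)\cdot n/\rad n$, we have $n<X/Z$, or $\lambda(n)<n/Z$, or $n/\rad n>Z$.
The first case is negligible, and so is the second by Theorem \ref{thm:integers} (i).
In the third, $n$ is divisible by a square greater than $Z$, which happens for $O(X/\sqrt Z)$ integers.

For (b), consider all triples $(\fa,r,u)$ with $\fa\ne\cO_K$ primitive, $r\ge1$, $rN\fa\le R$, $u\cO_K=(\fa/\bar\fa)^r$ and $u\bar u=1$.
There are $O(R^2)$ of them. For each, $u\neq1$, and $N((u-1)\bar\fa^r)$ is a positive integer at most $4^ge^R$.
So the product $D$ of these integers has $O(R^3)$ prime factors.
If (b) fails, then $n\mid D$ by \eqref{eqn:u}.
Replacing the $i$-th smallest prime factor of $D$ by the $i$-th prime maps the divisors $n\le X$ of $D$ injectively to integers up to $X$ with no prime factor greater than $R^4$.
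By Theorem \ref{thm:integers} (ii), their number is $O(X\exp(-(\log X)^{1/16}/576))$.
\end{proof}

\begin{lemma}\label{lem:afe}
Let $\fc$ be good of norm $n$. There is a function $V$ on $(0,\infty)$, depending on $\fc$, such that
\[
|V(1/n)|\ge\frac1Z,\qquad|V(y)|\le\frac{Z}{1+y},\qquad
L(\tfrac12,\chi)=2\sum_{\fa}\frac{\chi(\fa)}{\sqrt{N\fa}}\,V\Big(\frac{N\fa}{n}\Big)
\]
for all $\chi\in\cX$ with $\fc(\chi)=\fc$. Here $\fa$ runs over the primitive ideals prime to $\fc$.
\end{lemma}
\begin{proof}
Let $Q=(2\pi)^{-g}(|\operatorname{disc}K|\,N\ff_0)^{1/2}$.
The function $\Lambda(s)=(Qn)^s\,\Gamma(1+s)^gL(\frac12+s,\chi)$ is entire and decays rapidly in vertical strips.
It is even, because $\bar\chi(\fa)=\chi(\bar\fa)$ and the root number is $+1$.
So $\Lambda(0)=\frac{2}{2\pi i}\int_{(1)}\Lambda(s)\frac{ds}s$.

Every ideal of $\cO_K$ prime to $\ff_0\fc$ is uniquely the product of an ideal of $\cO_F$ and a primitive ideal. Hence
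\[
L(\tfrac12+s,\chi)=L_\fc(1+2s)\sum_\fa\chi(\fa)N\fa^{-\frac12-s},
\]
where $L_\fc(s)$ is $L(s,\epsilon)$ without its Euler factors at the primes below $\ff_0\fc$.
This gives the formula, with
\[
V(y)=\frac1{2\pi i}\int_{(1)}\Gamma(1+s)^g\,L_\fc(1+2s)\Big(\frac Qy\Big)^s\frac{ds}s.
\]
Clearly $V(y)\ll1/y$.
Put $E=\prod_{v\mid\fc}(1-Nv^{-1/2})^{-1}$, which is $Z^{o(1)}$ by \eqref{eqn:Euler}.
Moving the contour to $\operatorname{Re}s=-\frac14$ gives $V(y)=L_\fc(1)+O(Ey^{1/4})$.
Since $L(1,\epsilon)\ne0$, we have $1/E\ll|L_\fc(1)|\ll1$.
As $n\ge X/Z^3$ by (a), both bounds follow for large $X$.
\end{proof}

\begin{proposition}\label{prop:count}
If $\fc$ is good, then $O(X/Z)$ characters $\chi\in\cX$ have $\fc(\chi)=\fc$ and $L(\frac12,\chi)=0$.
\end{proposition}
\begin{proof}
Let $\chi$ be such a character, and average the formula of Lemma \ref{lem:afe} over the $\chi_k$.
By \eqref{eqn:orbit} the result is zero, so the term $\fa=\cO_K$ is cancelled by the others. Thus
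\[
1\le Z^2\sum_{\fa\ne\cO_K}\frac{|\chi_{\av}(\fa)|}{\sqrt{N\fa}\,(1+N\fa/n)}.
\]
Sum over these $\chi$, and use Lemma \ref{lem:average} and $|G_\fc|\ll X$. Their number is $O(XZ^2\Sigma)$, where
\[
\Sigma=\sum_{\fa\ne\cO_K}\frac{r(\fa)^{-5/6}}{\sqrt{N\fa}\,(1+N\fa/n)}.
\]

By (a) and Lemma \ref{lem:group} (i), $G_\fc$ has a cyclic subgroup of index $O(Z^3)$. So it has $O(Z^3r)$ elements of order $r$.
Let $Y$ be a power of $2$.
There are $O(Y)$ ideals of norm at most $Y$. With Lemma \ref{lem:group} (ii), the number of $\fa$ with $r(\fa)=r$ and $Y/2<N\fa\le Y$ is therefore
\[
\ll\min\{Y,\ Z^3r(1+Y/n)\}\le Y^{1/3}(Z^3r)^{2/3}(1+Y/n).
\]
These ideals contribute $O(Z^2(rY)^{-1/6})$ to $\Sigma$.
By (b), there are none unless $rY>R$. Hence, by \eqref{eqn:Euler},
\[
\Sigma\ll Z^2R^{-1/12}\sum_{r\,\mid\,|G_\fc|}r^{-1/12}\sum_YY^{-1/12}\ll Z^3R^{-1/12}=Z^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:density}]
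There are $O(X)$ split ideals of norm at most $X$, and each equals $\fc(\chi)$ for $O(X)$ characters.
By Lemma \ref{lem:good} and Proposition \ref{prop:count}, for every $B>0$,
\[
\#\{\chi\in\cX:N\fc(\chi)\le X,\ L(\tfrac12,\chi)=0\}\ll_BX^2(\log X)^{-B}.
\]
On the other hand, put $X_0=X/N\fc(\chi_0)$.
There are $\gg X/\log X$ primes $\ell\equiv1\pmod p$ in $(X_0/2,X_0]$. Choose a prime $v$ of $F$ above each.
By Lemma \ref{lem:group} (i), $G_v$ has $\gg X$ characters $\nu$, and all but $O(1)$ of them ramify above $v$.
The ramified ones give distinct characters $\chi_0\nu\in\cX$ with $N\fc(\chi_0\nu)\le X$.
So $\cX$ has $\gg X^2/\log X$ members with $N\fc(\chi)\le X$. Since $B$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
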